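\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\numberwithin{equation}{section}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Ea}{\mathcal{E}}
\newcommand{\Fa}{\mathcal{F}}
\newcommand{\Ma}{\mathcal{M}}
\newcommand{\Na}{\mathcal{N}}
\newcommand{\Va}{\mathcal{V}}
\newcommand{\Wa}{\mathcal{W}}
\newcommand{\Ya}{\mathcal{Y}}
\newcommand{\wX}{\widehat{X}}

\begin{document}

\title{A short proof of the time-uniform estimates for\\
one-dimensional ensemble Kalman filters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The ensemble Kalman filter computes its gain from a sample variance. When the
signal is unstable, errors are amplified each time this sample variance is small,
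so accuracy over long time horizons is not automatic. Del Moral and Horton proved
that, for one-dimensional linear-Gaussian models in discrete time, the filter has
mean error of order $1/\sqrt N$ and bias of order $1/N$, uniformly in time, where
$N+1$ is the number of particles.

We give a short self-contained proof of these estimates. It rests on one algebraic
identity, attached to the negative fixed point of the Riccati map, which makes the
random products governing the error telescope along every trajectory. The argument
needs no change of measure, no inverse moments of non-central $\chi$-square
variables and no analysis of the iterated Riccati map. It also improves the
dependence of the bounds on the initial variance.
\end{abstract}

\section{Introduction}

The ensemble Kalman filter (EnKF) of Evensen~\cite{evensen}, in the
perturbed-observation form of~\cite{burgers}, is a standard particle method in data
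assimilation. Its convergence to the Kalman filter on a fixed time interval was
proved by Le Gland, Monbet and Tran~\cite{legland} and by Mandel, Cobb and
Beezley~\cite{mandel}. Estimates that do not deteriorate with time were first
obtained for continuous time models: in~\cite{tugaut} for stable signals, and
in~\cite{bdkr} for one-dimensional signals that may be unstable.

The discrete time, one-dimensional case was settled by Del Moral and
Horton~\cite{DH}. Their central result is the time-uniform mean-error and bias
estimate for the sample means~\cite[Theorem 3.10]{DH}. It relies on the analogous
estimate for the sample variances~\cite[Theorem 3.9]{DH} and on the exponential
decay of certain random products~\cite[Theorem 3.7]{DH}. (We use the numbering of
the arXiv version.)

Two later articles are close to this subject. Del Moral, Nasri and
R\'emillard~\cite{DNR} extend the estimates for sample covariances and gains to
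multivariate models, using non-central Wishart matrices and Floquet-type expansions
of the Riccati flow. Cheng, Sanz-Alonso and Waniorek~\cite{CSW} treat both means
and covariances, but for square-root filters with a noiseless signal, whose
covariance recursion is random only through its initial condition. For the sample
means of the filter studied here, we know of no proof other than that of~\cite{DH}.

The purpose of this article is to prove the three theorems just quoted by a much
shorter argument. At each step the error of the filter is multiplied by
$A/(1+Sp)$, where $p$ is the current sample variance and $A,S$ are model
parameters. The Riccati map $\phi$ has a negative fixed point $-Q$, and there is a
constant $\rho<1$ such that
\begin{equation}\label{intro}
\frac{|A|}{1+Sp}=\rho~\frac{\phi(p)+Q}{p+Q}\qquad\mbox{for all } p\geq 0.
\end{equation}
This identity is used three times.

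\begin{itemize}
\item Along the sample variances, which satisfy $p_{n+1}=\phi(p_n)+O(1/\sqrt N)$,
the right-hand side of \eqref{intro} telescopes up to factors $1+O(1/\sqrt N)$.
This gives the decay of the random products, and then the mean error of the sample
means.
\item The variance error, divided by $P_n+Q$ where $P_n$ is the Kalman variance,
contracts at every step and on every trajectory. This gives the mean error and the
bias of the sample variances.
\item The bias of the sample mean, divided by the same quantity, also contracts at
every step.
\end{itemize}

The ergodic theorems and the central limit theorems of~\cite{DH} are separate
results, which we do not revisit.

\section{Description of the models}

\subsection{The Kalman filter}

Fix non-zero real numbers $A,B,C,D$ and put $R:=B^2$ and $S:=(C/D)^2$. The signal
and the observations are
$$
X_{n+1}=AX_n+BW_{n+1},\qquad Y_n=CX_n+DV_n,\qquad n\geq 0.
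$$
Here $X_0\sim\Na(\wX_0^-,P_0)$, the variables $V_n,W_{n+1}$ are standard Gaussian,
and all of these are independent. Nothing is assumed about the size of $|A|$.

Let $\Ya_n:=\sigma(Y_0,\dots,Y_n)$, with $\Ya_{-1}$ trivial. The conditional laws
of $X_n$ given $\Ya_{n-1}$ and given $\Ya_n$ are $\Na(\wX_n^-,P_n)$ and
$\Na(\wX_n,\widehat P_n)$, where
$$
\wX_n=\wX_n^-+G_nI_n,\qquad \wX_{n+1}^-=A\wX_n,\qquad
\widehat P_n=\frac{P_n}{1+SP_n},\qquad P_{n+1}=\phi(P_n).
$$
The gain, the innovation and the Riccati map are
$$
G_n:=\frac{CP_n}{C^2P_n+D^2},\qquad
I_n:=Y_n-C\wX_n^-\sim\Na(0,C^2P_n+D^2),\qquad
\phi(p):=R+\frac{A^2p}{1+Sp}.
$$
We write $P_\infty$ for the positive fixed point of $\phi$, and
$\rho:=|A|/(1+SP_\infty)$. Lemma~\ref{lem-ricc} shows that $P_\infty$ is well
defined and that $\rho<1$.

\subsection{The ensemble Kalman filter}

Let $N\geq1$. The vector $\xi_0\in\RR^{N+1}$ consists of independent copies of
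$X_0$, and $\Va_n,\Wa_{n+1}$ are standard Gaussian vectors in $\RR^{N+1}$. These
sampling variables are independent of each other and of $(X,Y)$. For
$1\leq i\leq N+1$ the particles evolve by
\begin{equation}\label{enkf}
\widehat\xi^i_n=\xi_n^i+g_n\left(Y_n-C\xi_n^i-D\Va_n^i\right),\qquad
\xi_{n+1}^i=A\widehat\xi_n^i+B\Wa_{n+1}^i,
\end{equation}
where
$$
m_n:=\frac1{N+1}\sum_{i=1}^{N+1}\xi_n^i,\qquad
p_n:=\frac1N\sum_{i=1}^{N+1}(\xi_n^i-m_n)^2,\qquad
g_n:=\frac{Cp_n}{C^2p_n+D^2}.
$$
The statistics $\widehat m_n,\widehat p_n$ are defined in the same way from
$\widehat\xi_n$. Finally, we set
$$
m_n^o:=\EE(m_n\mid\Ya_{n-1}),\qquad
\widehat m_n^o:=\EE(\widehat m_n\mid\Ya_n),\qquad
\Ea_{l,n}:=\prod_{j=l}^n\frac{A}{1+Sp_j},
$$
an empty product being equal to $1$.

\subsection{Some basic notation}

We write $\|Z\|_k:=\EE(|Z|^k)^{1/k}$. These norms increase with $k$, so it is
enough to consider integers $k\geq1$. The constants $\tau_k$ depend only on $k$,
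the constants $\iota$ only on $(A,B,C,D)$, and the constants $\iota_k,N_k$ and
$\epsilon_k\in\,]0,1[$ only on $k$ and $(A,B,C,D)$. They may change from one
occurrence to the next. None of them depends on the time, on $N$, or on
$(\wX_0^-,P_0)$.

\section{Statement of the main results}

\subsection{A stability theorem}

\begin{theo}\label{th-stab}
For all $k,N\geq1$ and $n\geq l\geq0$ we have, almost surely,
\begin{equation}\label{decay}
\EE\left(|\Ea_{l,n}|^k\mid p_0,\dots,p_l\right)^{1/k}\leq
\iota~\rho^{n-l}\left(1+\iota_k/\sqrt N\right)^{n-l}.
\end{equation}
For $N\geq N_k$ and $n\geq l\geq1$ we have
\begin{equation}\label{track}
\EE\left(|\Ea_{l,n}|^k\mid p_{l-1}\right)\leq\iota_k(1-\epsilon_k)^{n-l}
\qquad\mbox{and}\qquad \|m_n-X_n\|_k\leq\iota_k.
\end{equation}
\end{theo}

The bounds on the products are proved in section~\ref{sec-prod}, and the bound on
$m_n-X_n$ in section~\ref{sec-mean}.

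\subsection{Uniform mean-error estimates}

\begin{theo}\label{th-var}
For all $k,N\geq1$ and $n\geq0$ we have $\|p_0-P_0\|_k\leq\tau_kP_0/\sqrt N$ and
\begin{equation}\label{var}
\|p_{n+1}-P_{n+1}\|_k\vee\|\widehat p_n-\widehat P_n\|_k\vee\|g_n-G_n\|_k
\leq\iota_k/\sqrt N.
\end{equation}
Moreover, the three biases $P_n-\EE(p_n)$, $\widehat P_n-\EE(\widehat p_n)$ and
$C(G_n-\EE(g_n))$ belong to $[0,\iota/N]$.
\end{theo}

This theorem is proved in section~\ref{sec-var}. The next one is the main result.

\begin{theo}\label{th-mean}
For every $k\geq1$ there is an $N_k$ such that, for all $N\geq N_k$ and $n\geq0$,
\begin{align}
\|\widehat m_n-\wX_n\|_k\vee\|m_{n+1}-\wX_{n+1}^-\|_k&\leq\iota_k/\sqrt N,
\label{mean}\\
\|\widehat m_n^o-\wX_n\|_k\vee\|m_{n+1}^o-\wX_{n+1}^-\|_k&\leq
\iota_k\,(1\vee P_0)^{1/2}/N.\label{bias}
\end{align}
\end{theo}

The proof occupies section~\ref{sec-state}. The initial predictor needs no
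estimate, since $m_0-\wX_0^-\sim\Na(0,P_0/(N+1))$ and $m_0^o=\wX_0^-$.

\subsection{Some comments and comparisons}

Theorems~\ref{th-stab}, \ref{th-var} and~\ref{th-mean} contain Theorems 3.7, 3.9
and 3.10 of~\cite{DH}, respectively. (Any bound on $m_0-\wX_0^-$ or $m_0-X_0$
necessarily involves $P_0$, and the sign of the gain bias is that of $C$.) The
factors $1\vee P_0$ and $(1\vee P_0)^2$ in the variance estimates of~\cite{DH}
disappear, except for $p_0$ itself. The factor $(1\vee P_0)^2$ in the bias of the
means becomes $(1\vee P_0)^{1/2}$. As $N\to\infty$, the rate in \eqref{decay} tends
to the rate $\rho$ of the steady-state Kalman filter.

In~\cite{DH} the random products are controlled with powers of the weight $1/p$,
which is singular at the origin. That proof therefore develops inverse moment
bounds for non-central $\chi$-square variables (Proposition 4.1), expands the
moments of $\phi(p_n)/p_{n+1}$ (Theorem 6.5), performs a Feynman--Kac change of
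measure (Theorem 7.1), and treats $|A|<1$ and $|A|\geq1$ separately. Our weight
$1/(p+Q)$ is bounded and satisfies the exact identity \eqref{intro}. All these
steps are replaced by the single display \eqref{telescope}.

For the variances, \cite{DH} uses the closed form of the iterates $\phi^n$, their
first and second order expansions (Lemma 4.3), a priori moment bounds
(Proposition 5.2) and an interpolating sum. The multivariate analysis in~\cite{DNR}
also relies on expansions of the iterated map. Here the one-step
recursion \eqref{e-rec} takes their place.

Several ingredients are not new. We take from~\cite{DH} the separation of the
sample mean from the centred particles, the idea of weighting by a reciprocal
variance, and the linear recursion for the bias of the mean. Solving a homographic
recursion through its fixed points is classical~\cite{brand}, and $Q$ appears as
$v-\lambda_1$ in~\cite[Lemma 4.3]{DH}. Along deterministic trajectories,
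\eqref{intro} is a scalar relative of the Floquet-type formulae
of~\cite{floquet,DH2}. What we add is the use of this identity, one step at a time,
along the random trajectory.

\section{Some preliminary results}

Multiply the signal and the particles by $C/D$, and divide the observations by $D$.
The result is a model of the same form with parameters $(A,BC/D,1,1)$. Variances
are multiplied by $S$ and gains by $C$, while $\Ea_{l,n}$ and $\rho$ are unchanged.
So \emph{we assume from now on that $C=D=1$}. Then $S=1$ and
\begin{equation}\label{norm}
g_n=\frac{p_n}{1+p_n}\in[0,1[,\qquad \widehat P_n=G_n=\frac{P_n}{1+P_n},\qquad
\phi(p)=R+\frac{A^2p}{1+p}\leq R+A^2\quad(p\geq0).
\end{equation}
In particular $P_n\leq R+A^2$ for $n\geq1$. We put $\alpha(p):=A/(1+p)$, so that
$\alpha(p_n)=A(1-g_n)$.

\subsection{Fluctuations of $\chi$-square variables}

\begin{lem}\label{lem-chi}
Let $U$ be a standard Gaussian vector in a Euclidean space of dimension $N$, let
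$x$ be a point of that space, and let $s\in\RR$. Put $\mu:=|x|^2/N+s^2$. Then
$\delta:=|x+sU|^2/N-\mu$ is centred, and $\|\delta\|_k\leq\tau_k\,\mu/\sqrt N$.
\end{lem}

\begin{proof}
We have $\delta=2s\langle x,U\rangle/N+s^2(|U|^2-N)/N$. The first term is a centred
Gaussian variable with standard deviation $2|s||x|/N\leq\mu/\sqrt N$. In the
second, $s^2\leq\mu$, and $|U|^2-N$ is a sum of $N$ independent centred copies of a
variable with moments of all orders. Its $L^k$ norm is thus at most
$\tau_k\sqrt N$, by the Marcinkiewicz--Zygmund inequality.
\end{proof}

\subsection{Riccati difference equations}

For $p,q>-1$, subtraction gives
\begin{equation}\label{diff}
\phi(p)-\phi(q)=\frac{A^2(p-q)}{(1+p)(1+q)}=\alpha(p)\,\alpha(q)\,(p-q).
\end{equation}

\begin{lem}\label{lem-ricc}
The map $\phi$ has exactly two fixed points, $P_\infty>0$ and $-Q\in\,]-1,0[$. We
have $\rho=(1-Q)/|A|<1$ and
\begin{equation}\label{key}
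|\alpha(p)|=\rho~\frac{\phi(p)+Q}{p+Q}\qquad\mbox{for all } p\geq0.
\end{equation}
\end{lem}

\begin{proof}
The fixed points are the roots of the monic quadratic $(p-R)(1+p)-A^2p$. It equals
$A^2>0$ at $p=-1$ and $-R<0$ at $p=0$, which locates them. Taking $q=-Q$ in
\eqref{diff} gives
$$
\frac{\phi(p)+Q}{p+Q}=\frac{A^2}{(1+p)(1-Q)}=\frac{|A|}{1-Q}~|\alpha(p)|.
$$
At $p=P_\infty$ this says $\rho=(1-Q)/|A|$, and \eqref{key} follows. At $p=0$ it
says $A^2/(1-Q)=1+R/Q>1$. Hence $A^2>1-Q>(1-Q)^2$, that is, $\rho<1$.
\end{proof}

\section{Stochastic perturbation analysis}

For $u\in\RR^{N+1}$, let $\overline u$ be the average of its coordinates and let
$\Pi u$ be its orthogonal projection on the $N$-dimensional space
$\HH:=\{u:\overline u=0\}$. If $u$ is standard Gaussian, then $\Pi u$ is standard
Gaussian in $\HH$ and is independent of $\overline u\sim\Na(0,1/(N+1))$. Hence the
vectors $\Pi\xi_0,\Pi\Va_n,\Pi\Wa_{n+1}$, $n\geq0$, are independent of each other
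and of the $\sigma$-field
$$
\Ma:=\sigma\left(m_0,X_n,Y_n,\overline\Va_n,\overline\Wa_{n+1}~;~n\geq0\right).
$$
We work with the filtration
$\Fa_n:=\Ma\vee\sigma(\Pi\xi_0)\vee\sigma(\Pi\Va_j,\Pi\Wa_{j+1}~;~0\leq j<n)$.
The next lemma is the part of the perturbation theorem of~\cite{DH} that we need.

\begin{lem}\label{lem-loc}
The sequence $(p_n)$ is adapted to $(\Fa_n)$ and independent of $\Ma$. The variable
$p_0$ has the law of $P_0\chi^2_N/N$, and $\|p_0-P_0\|_k\leq\tau_kP_0/\sqrt N$.
Moreover
\begin{equation}\label{loc}
\widehat p_n=g_n+\widehat\delta_n,\qquad p_{n+1}=\phi(p_n)+\delta_{n+1},
\end{equation}
where each $\delta\in\{\widehat\delta_n,\delta_{n+1}\}$ satisfies, almost surely,
\begin{equation}\label{delta}
\EE(\delta\mid\Fa_n)=0,\qquad
\EE(|\delta|^k\mid\Fa_n)^{1/k}\leq\iota_k/\sqrt N.
\end{equation}
\end{lem}

\begin{proof}
Put $z_n:=\Pi\xi_n$ and $\widehat z_n:=\Pi\widehat\xi_n$, so that $p_n=|z_n|^2/N$
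and $\widehat p_n=|\widehat z_n|^2/N$. Applying $\Pi$ to \eqref{enkf} removes the
observation:
$$
\widehat z_n=(1-g_n)z_n-g_n\Pi\Va_n,\qquad
z_{n+1}=A(1-g_n)z_n-Ag_n\Pi\Va_n+B\Pi\Wa_{n+1}.
$$
This proves the first assertion. The claims on $p_0$ follow from
Lemma~\ref{lem-chi} with $x=0$ and $s^2=P_0$. Given $\Fa_n$, both $\widehat z_n$
and $z_{n+1}$ have a law of the form $x+sU$ in $\HH$. Since $(1-g_n)p_n=g_n$, the
corresponding values of $\mu$ are
$$
(1-g_n)^2p_n+g_n^2=g_n\qquad\mbox{and}\qquad A^2g_n+R=\phi(p_n).
$$
Both are bounded by \eqref{norm}, so Lemma~\ref{lem-chi} gives \eqref{delta}.
\end{proof}

\section{Stochastic Riccati equations}

\subsection{Decay of the random products}\label{sec-prod}

Multiply the identities \eqref{key} at $p_l,\dots,p_n$, and pair each numerator
with the next denominator. As $\phi(p_{j-1})=p_j-\delta_j$, $p_j\geq0$ and $\phi$
is bounded, we get
\begin{equation}\label{telescope}
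|\Ea_{l,n}|=\rho^{n-l+1}~\frac{\phi(p_n)+Q}{p_l+Q}
\prod_{j=l+1}^n\left(1-\frac{\delta_j}{p_j+Q}\right)
\leq\iota~\rho^{n-l}\prod_{j=l+1}^n\left(1+\frac{|\delta_j|}{Q}\right).
\end{equation}
By \eqref{delta} and Minkowski's inequality,
$\EE((1+|\delta_j|/Q)^k\mid\Fa_{j-1})\leq(1+\iota_k/\sqrt N)^k$. Conditioning
successively on $\Fa_{n-1},\dots,\Fa_l$ yields
$$
\EE\left(|\Ea_{l,n}|^k\mid\Fa_l\right)^{1/k}\leq
\iota~\rho^{n-l}\left(1+\iota_k/\sqrt N\right)^{n-l},
$$
which implies \eqref{decay}. Put $\theta:=(1+\rho)/2<1$, and choose $N_k$ so that
$\rho(1+\iota_k/\sqrt{N_k})\leq\theta$. Then
\begin{equation}\label{decay2}
\EE\left(|\Ea_{l,n}|^k\mid\Fa_l\right)^{1/k}\leq\iota~\theta^{n-l}
\qquad\mbox{for } N\geq N_k.
\end{equation}
The first bound in \eqref{track} follows by the tower property.\qed

\subsection{Mean error and bias of the sample variances}\label{sec-var}

We prove Theorem~\ref{th-var}. Put $e_n:=(p_n-P_n)/(P_n+Q)$. By \eqref{loc} and
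\eqref{diff},
$$
p_{n+1}-P_{n+1}=|\alpha(p_n)|\,|\alpha(P_n)|\,(p_n-P_n)+\delta_{n+1}.
$$
Apply \eqref{key} at $P_n$, and note that $\rho\,|\alpha(p_n)|=(1-Q)(1-g_n)$. This
gives
\begin{equation}\label{e-rec}
e_{n+1}=(1-Q)(1-g_n)\,e_n+\frac{\delta_{n+1}}{P_{n+1}+Q}.
\end{equation}
Therefore $\|e_{n+1}\|_k\leq(1-Q)\|e_n\|_k+\iota_k/\sqrt N$. Since
$\|e_0\|_k\leq\tau_k/\sqrt N$, we obtain
$$
\sup_{n\geq0}\|e_n\|_k\leq\iota_k/\sqrt N.
$$
We also have
\begin{equation}\label{gain}
g_n-G_n=\frac{p_n-P_n}{(1+p_n)(1+P_n)}=\lambda_ne_n\qquad\mbox{with}\quad
\lambda_n:=\frac{P_n+Q}{(1+p_n)(1+P_n)}\in\,]0,1[.
\end{equation}
As $P_{n+1}\leq R+A^2$ and
$\widehat p_n-\widehat P_n=g_n-G_n+\widehat\delta_n$, this proves \eqref{var}.

For the bias, put $b_n:=-\EE(e_n)$, so that $b_0=0$. Substitute
$g_n=G_n+\lambda_ne_n$ in \eqref{e-rec} and take expectations:
$$
b_{n+1}=(1-Q)\left[(1-G_n)\,b_n+\EE(\lambda_ne_n^2)\right].
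$$
By induction, $0\leq b_{n+1}\leq(1-Q)b_n+\iota/N$, and so $0\leq b_n\leq\iota/N$
for all $n$. Finally, $\EE(p_0)=P_0$, and \eqref{loc} shows that
$$
A^2\big(\widehat P_n-\EE(\widehat p_n)\big)=A^2\big(G_n-\EE(g_n)\big)
=P_{n+1}-\EE(p_{n+1})=(P_{n+1}+Q)\,b_{n+1}\in[0,\iota/N].
$$
This proves Theorem~\ref{th-var}.\qed

\section{Ensemble Kalman state estimates}\label{sec-state}

Put $d_n:=m_n-\wX_n^-$. Averaging \eqref{enkf} over the particles and subtracting
the Kalman equations gives
\begin{align*}
\widehat m_n-\wX_n&=(1-g_n)\,d_n+(g_n-G_n)I_n-g_n\overline\Va_n,\\
d_{n+1}&=A(\widehat m_n-\wX_n)+B\overline\Wa_{n+1}.
\end{align*}
By the second equation, and since $A\neq0$, it suffices to prove \eqref{mean} and
\eqref{bias} for the predictors $m_{n+1}$ and $m_{n+1}^o$. The two equations
combine into
\begin{equation}\label{d-rec}
d_{n+1}=\alpha(p_n)\,d_n+\beta_n,\qquad
\beta_n:=A(g_n-G_n)I_n-Ag_n\overline\Va_n+B\overline\Wa_{n+1}.
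\end{equation}

\subsection{Mean-error estimates}\label{sec-mean}

Iterating \eqref{d-rec}, we find
$d_{n+1}=\Ea_{1,n}\,d_1+\sum_{l=1}^n\Ea_{l+1,n}\,\beta_l$. The variable $d_1$ is
$\Fa_0$-measurable and $\beta_l$ is $\Fa_l$-measurable. For $N\geq N_k$ we may
therefore apply \eqref{decay2} to each term and sum the geometric series:
$$
\|d_{n+1}\|_k\leq\iota\Big(\|d_1\|_k+\sup_{l\geq1}\|\beta_l\|_k\Big).
$$
For $l\geq1$, the innovation $I_l$ is a centred Gaussian variable of variance at
most $1+R+A^2$, independent of $g_l$. Hence $\|\beta_l\|_k\leq\iota_k/\sqrt N$ by
\eqref{var}.

The same reasoning gives $\|d_1\|_k\leq\iota_k(1\vee P_0)^{1/2}/\sqrt N$. To remove
the factor involving $P_0$, use \eqref{gain} to write
$$
d_1=A~\frac{1+P_0}{1+p_0}\left[\frac{d_0}{1+P_0}
+\frac{(p_0-P_0)\,I_0}{(1+P_0)^2}\right]-Ag_0\overline\Va_0+B\overline\Wa_1.
$$
The bracket has $L^{2k}$ norm at most $\tau_k/\sqrt N$, by Lemma~\ref{lem-loc} and
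because $d_0\sim\Na(0,P_0/(N+1))$ and $I_0\sim\Na(0,1+P_0)$. Writing
$p_0=P_0\chi_N^2/N$, we have $(1+P_0)/(1+p_0)\leq1+N/\chi_N^2$. The Gamma integral
gives
$$
\EE\big((N/\chi_N^2)^{2k}\big)=\prod_{j=1}^{2k}\frac N{N-2j}\leq2^{2k}
\qquad\mbox{for } N\geq8k.
$$
We enlarge $N_k$ so that $N_k\geq8k$. The Cauchy--Schwarz inequality then gives
$\|d_1\|_k\leq\iota_k/\sqrt N$, which proves \eqref{mean}.

For $n\geq1$ we have $m_n-X_n=d_n+(\wX_n^--X_n)$, and the last term is a centred
Gaussian variable of variance $P_n\leq R+A^2$. This completes the proof of
Theorem~\ref{th-stab}.\qed

\subsection{Bias estimates}

Let $\Ya:=\sigma(Y_n\,;\,n\geq0)$. The mean $m_n$ is a function of
$Y_0,\dots,Y_{n-1}$ and of the sampling variables, which are independent of $\Ya$.
Hence $d_n^o:=\EE(d_n\mid\Ya)=m_n^o-\wX_n^-$, and $d_0^o=0$.

In \eqref{d-rec}, write $\alpha(p_n)=\alpha(P_n)-A(g_n-G_n)$ and condition on
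$\Ya$. Since $g_n$, $\overline\Va_n$, $\overline\Wa_{n+1}$ and $\Ya$ are
independent, we get
$$
d_{n+1}^o=\alpha(P_n)\,d_n^o+A\,r_n,\qquad
r_n:=\big(\EE(g_n)-G_n\big)I_n-\EE\big((g_n-G_n)\,d_n\mid\Ya\big).
$$
Take $N$ large enough for \eqref{mean} to hold with exponent $2k$. By
Theorem~\ref{th-var} and the Cauchy--Schwarz inequality, for every $n\geq0$,
$$
\|r_n\|_k\leq\frac\iota N\,\|I_n\|_k+\|g_n-G_n\|_{2k}\,\|d_n\|_{2k}
\leq\frac{\iota_k}{N}\,(1\vee P_0)^{1/2}.
$$
The identity \eqref{key} at $P_n$ now gives
$$
\frac{\|d_{n+1}^o\|_k}{P_{n+1}+Q}\leq\rho~\frac{\|d_n^o\|_k}{P_n+Q}
+\frac{\iota_k}{N}\,(1\vee P_0)^{1/2}.
$$
As $\rho<1$, $d_0^o=0$ and $P_{n+1}\leq R+A^2$, the estimate \eqref{bias} follows.
This completes the proof of Theorem~\ref{th-mean}.\qed

\end{document}
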